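\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sph}{\mathbb{S}^{d-1}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\proj}{\operatorname{proj}}

\begin{document}

\title[Reverse H\"older inequality for all exponents]{The reverse H\"older inequality for spherical harmonics: all exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{spherical harmonics, polynomial inequalities, local smoothing, restriction theorems}

\begin{abstract}
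We find the exact order of growth of the best constant in the inequality
$\|Y_n\|_{L^q(\sph)}\le C_n\|Y_n\|_{L^p(\sph)}$ for spherical harmonics of degree $n$, for every $d\ge3$ and all $0<p<q\le\infty$. This settles the cases left open by Dai, Feng and Tikhonov. The order is a power of $n$, except at $p=2(d-1)/(d-2)$, where a factor $(\log n)^{-1/p}$ appears. The proof uses the recent Euclidean local smoothing theorem, whose $\ep$-loss we remove in this problem. The method also gives the order of the $L^p\to L^q$ norm of the spherical harmonic projection for all $2\le p<q\le\infty$.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge3$, let $\sph$ be the unit sphere of $\RR^d$ with surface measure $d\sigma$ and geodesic distance $\dist$, and write $\|\cdot\|_p$ for the (quasi-)norm of $L^p(\sph)$. We write $A\lesssim B$ if $A\le CB$, where $C$ may depend on $d$ and on the exponents involved, and $A\sim B$ if $A\lesssim B\lesssim A$. Three numbers occur throughout:
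$$m=d-1,\qquad \la=\frac{d-2}2,\qquad p_*=2+\frac1\la=\frac m\la .$$

Let $\HH_n^d$ be the space of spherical harmonics of degree $n$. The orthogonal projection $\proj_n$ onto $\HH_n^d$ has kernel $c_nR_n(\xi\cdot\eta)$, where $c_n\sim n^{m-1}$ and $R_n$ is the Jacobi polynomial $P_n^{(\la-1/2,\la-1/2)}$ normalized by $R_n(1)=1$. We study
$$\Lambda_n(p,q)=\sup_{0\ne Y\in\HH_n^d}\frac{\|Y\|_q}{\|Y\|_p},\qquad 0<p<q\le\infty .$$
Functions are complex-valued; restricting to real $Y$ changes $\Lambda_n$ by a bounded factor.

Sogge \cite{So} found the order of $\Lambda_n(2,q)$. Dai, Feng and Tikhonov \cite{DFT} found the order of $\Lambda_n(p,q)$ for $p\le2$, for $p>p_*$, for $2\le p<p_*$ with $q>2+\frac2\la$, and for $d=3$ with $p<4$. Kwon and Lee \cite{KL} then proved sharp $L^p\to L^q$ bounds for $\proj_n$ outside two triangles of exponents. For $p<p_*$ their bounds determine the order of $\Lambda_n(p,q)$ when $\max\{q,(1+\frac1\la)p'\}>2+\frac4m$. They observed that \cite{GHI} enlarges this range somewhat; see \cite{Kw} for a recent account. These results leave open a region of exponents with a corner at $p=q=p_*$ when $d\ge4$. They also leave open the critical case $p=p_*$ in every dimension.

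Our main result covers all exponents. Its proof relies on the local smoothing theorem in the recent preprint \cite{OAI}, which is stated as Lemma \ref{LS} below and is not reproved here.

\begin{thm}\label{main}
Let $d\ge3$, $n\ge2$ and $0<p<q\le\infty$, and let $\frac1p+\frac1{p'}=1$ when $p\ge1$.
\begin{enumerate}[\rm (i)]
\item If $p\le1$, or if $1<p<p_*$ and $q\le(1+\frac1\la)p'$, then
$$\Lambda_n(p,q)\sim n^{\la(\frac1p-\frac1q)}.$$
\item If $1<p<p_*$ and $q\ge(1+\frac1\la)p'$, then
$$\Lambda_n(p,q)\sim n^{\la-\frac mq}.$$
\item If $p=p_*$, then
$$\Lambda_n(p,q)\sim n^{\la-\frac mq}(\log n)^{-\frac1p}.$$
\item If $p>p_*$, then
$$\Lambda_n(p,q)\sim n^{m(\frac1p-\frac1q)}.$$
\end{enumerate}
\end{thm}

The proof shows that two classical examples always suffice.

\begin{cor}
Let $f_n(\xi)=(\xi_1+i\xi_2)^n$ and $g_n(\xi)=R_n(\xi_d)$. For all $0<p<q\le\infty$ and all $Y\in\HH_n^d$,
$$\|Y\|_q\le C(d,p,q)\max\Bigl\{\frac{\|f_n\|_q}{\|f_n\|_p},\frac{\|g_n\|_q}{\|g_n\|_p}\Bigr\}\|Y\|_p .$$
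\end{cor}

We make three comments.

\begin{rem}
Part (iv), and parts (i) and (ii) in the ranges described above, are known. The new assertions are the rest of (i) and (ii), and part (iii). For $d=3$, Lemma \ref{LS} is the theorem of Guth, Wang and Zhang \cite{GWZ}, so \cite{OAI} is not needed in that case.
\end{rem}

\begin{rem}
An input of this strength cannot be avoided. Part (ii) implies the restriction conjecture for the sphere in $\RR^{d-1}$, including the scaling line (Proposition \ref{conv}).
\end{rem}

\begin{rem}
Local smoothing leads quickly to bounds with an extra factor $n^\ep$. We use Sogge's passage from waves to oscillatory integrals (see \cite{BHS}) and a conformal change of variables; Wang and Yan \cite{WY} make a similar transfer to hyperbolic space. Most of our work goes into removing $n^\ep$, uniformly over all spatial scales and up to the line $q=(1+\frac1\la)p'$. That line is what gives (i), and the uniformity is what gives (iii). We adapt Tao's sparse covering argument \cite{Tao}, the bilinear method of \cite{TVV,Lee,BS}, and the narrow/broad dichotomy of \cite{BG}.
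\end{rem}

Section 2 proves a sharp estimate for a family of oscillatory convolution operators on $\sph$. As with the operators of \cite{DFT}, suitable multiples of them act as the identity on $\HH_n^d$, and Theorem \ref{main} is deduced from this in Section 3. Section 4 contains the applications to $\proj_n$ and to Fourier restriction.

\section{A family of oscillatory convolution operators}

\subsection{Two known estimates}
The first is the local smoothing theorem at the critical exponent. An exposition of its proof is given in \cite{Wa}.

\begin{lem}[{\cite[Theorem 1.1]{OAI}}]\label{LS}
For $m\ge2$, $p_*=\frac{2m}{m-1}$ and every $\ep>0$,
$$\|e^{\pm it\sqrt{-\Delta}}g\|_{L^{p_*}(\RR^m\times[1,2])}\le C_\ep\|g\|_{W^{\ep,p_*}(\RR^m)} .$$
\end{lem}

The second is Lee's bilinear estimate, in the form without loss due to Blair and Sogge. Points of $\RR^m$ are written $x=(u,s)$ and $y=(v,t)$, with $u,v\in\RR^{m-1}$.

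\begin{lem}[{\cite[Theorem 1.1]{Lee}, \cite[Theorem 3.3]{BS}}]\label{LeeBS}
For $i=1,2$ let $T_if(x)=\int_{\RR^{m-1}}e^{i\rho\phi_i(x,v)}a_i(x,v)f(v)\,dv$, where $\phi_i$ is real and smooth and $a_i$ is smooth with sufficiently small support. Suppose that $M_i=\partial^2_{uv}\phi_i$ is invertible, so that $\partial_s\phi_i=P_i(x,\nabla_u\phi_i)$, and that the Hessian $P_i''$ in the second argument is invertible. Let $P_i'$ be the gradient in that argument, and put
$$D=P_1'(x,\nabla_u\phi_1(x,v_1))-P_2'(x,\nabla_u\phi_2(x,v_2)).$$
Suppose that $|\langle M_iD,M_i^{-1}(P_i'')^{-1}D\rangle|\ge c>0$ for $i=1,2$ on the supports. Then for $q>2+\frac4m$ and $\rho\ge1$,
$$\|T_1f_1\,T_2f_2\|_{L^{q/2}(\RR^m)}\le C\rho^{-2m/q}\|f_1\|_{L^2}\|f_2\|_{L^2}.$$
The constant is uniform over families that are bounded in $C^\infty$ and satisfy the hypotheses uniformly.
\end{lem}

\subsection{The operators, and an estimate with loss}
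Let $0<r\le1$. A \emph{cutoff at scale $r$} is a smooth function $a$ supported in $[cr,r/c]\cap[0,\pi-c]$ with $|a^{(k)}|\le C_kr^{-k}$ for all $k$. Implicit constants may depend on $c>0$ and the $C_k$, but never on $r$. For $\nu\ge1/r$ define
$$\KK_{\nu,a}f(\xi)=\int_{\sph}e^{i\nu\dist(\xi,\eta)}a(\dist(\xi,\eta))f(\eta)\,d\sigma(\eta).$$

\begin{lem}\label{loss}
For every $\ep>0$, $\|\KK_{\nu,a}f\|_{p_*}\lesssim_\ep r^m(\nu r)^{\ep-\la}\|f\|_{p_*}$.
\end{lem}

\begin{proof}
Let $p=p_*$ and $\ep<\la$. By rotation invariance it suffices to estimate the norm over the cap $\dist(\xi,e_d)\le c/2$. We may then assume that $f$ is smooth and vanishes when $\dist(\eta,e_d)>\pi-c/4$.

Write $\xi=(\xi',\xi_d)$. The stereographic projection $w=\eta'/(1+\eta_d)$ maps $\{\eta:\dist(\xi,\eta)=\tau\}$ onto the Euclidean sphere with center and radius
$$X=\frac{\xi'}{\xi_d+\cos\tau},\qquad \varrho=\frac{\sin\tau}{\xi_d+\cos\tau}.$$
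The map $(\xi,\tau)\mapsto(X,\varrho)$ is the Penrose diffeomorphism of $\{\dist(\xi,e_d)+|\tau|<\pi\}$ onto $\RR^{m+1}$. We use it on a fixed compact set, where $\varrho\sim\tau$. Put
$$g(w)=\Bigl(\frac2{1+|w|^2}\Bigr)^{m-1}f(\eta),\qquad \mathcal Ag(X,\varrho)=\int_{|w-X|=\varrho}g\,dS.$$
Then $\|g\|_{L^p}\lesssim\|f\|_p$. By polar coordinates and conformality,
$$\KK_{\nu,a}f(\xi)=\int e^{i\nu\tau}a(\tau)\,\mathcal Ag\bigl(X(\xi,\tau),\varrho(\xi,\tau)\bigr)\,d\tau .$$

Take a Littlewood--Paley decomposition $g=\sum_{k\ge0}g_k$, with $g_0$ at frequencies $\lesssim1/r$ and $g_k$ at frequencies $\sim2^k/r$. Away from the origin, the Fourier transform of the surface measure of $\mathbb S^{m-1}$ is $\sum_\pm e^{\pm i|\cdot|}b_\pm$, with symbols $b_\pm$ of order $-\la$. So Young's inequality and Lemma \ref{LS}, rescaled by $r$, give
$$\|\partial_{X,\varrho}^\alpha\mathcal Ag_k\|_{L^p(\RR^m\times\{\varrho\sim r\})}\lesssim r^{m-1+\frac1p}(2^k/r)^{|\alpha|}2^{k(\ep-\la)}\|g\|_{L^p}.$$
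Integrate by parts in $\tau$ either $m$ times or not at all, apply H\"older's inequality in $\tau$, and change variables. The contribution of $g_k$ is then
$$\lesssim r^m2^{k(\ep-\la)}\min\{1,(2^k/\nu r)^m\}\|f\|_p .$$
Summing in $k$ finishes the proof.
\end{proof}

\subsection{Coordinates and rescaling}
Set $N=4m+3$, $B=[-80N,80N]^{m-1}\times[-1,1]$, and
$$U_k=-5e_m+kB,\qquad V_k=5e_m+kB\qquad(1\le k\le4).$$
For a real phase $\phi$ and an amplitude $a$ write
$$T(\phi,a)f(x)=\int e^{i\phi(x,y)}a(x,y)f(y)\,dy,\qquad T(\phi)=T(\phi,1).$$
Expanding $a$ in a Fourier series gives the following principle.

\smallskip
\noindent(A) \emph{On a fixed product of boxes, multiplying a kernel by $a$ increases its $L^p\to L^q$ norm by a factor at most $C\|a\|_{C^{2m+1}}$. The same holds for each factor of a bilinear estimate. In particular, a change of the phase that is $O(1)$ in $C^{2m+1}$ changes the norm by a bounded factor.}
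\smallskip

We use the gnomonic chart $\Gamma(x)=(x,1)/\sqrt{1+|x|^2}$, in which geodesics are straight lines. For $0<r\le1$ let $\Phi_r(x,y)=r^{-1}\dist(\Gamma(rx),\Gamma(ry))$. Explicitly,
\begin{equation}\label{Phi}
\Phi_r(x,y)=\frac1r\arg\Bigl(1+r^2x\cdot y+ir\sqrt{|x-y|^2+r^2(|x|^2|y|^2-(x\cdot y)^2)}\Bigr).
\end{equation}
Thus $\Phi_r(x,y)$ is smooth in $(r,x,y)\in[0,1]\times U_4\times V_4$. Lemma \ref{loss} with $\nu=R/r$ gives, uniformly in $r$,
\begin{equation}\label{Philoss}
\|T(R\Phi_r)\|_{L^{p_*}(V_4)\to L^{p_*}(U_4)}\lesssim_\ep R^{\ep-\la},\qquad R\ge1.
\end{equation}

Let $\delta>0$ be a small constant depending only on $d$. Consider parameters $\mu=(r,b,\omega,\theta)$ with $0<r\le1$, $0<\theta\le\delta$, and $b,\omega\in[-\delta,\delta]^{m-1}$. The map
$$L(u,s)=(b+(s+5)\omega+\theta u,\ s)$$
sends $U_4$ and $V_4$ into themselves.

\begin{lem}\label{resc}
On $U_4\times V_4$ we have $\Phi_r(Lx,Ly)=\ell_\mu(y)-\ell_\mu(x)+\theta^2\Psi_\mu(x,y)$. Here $\Psi_\mu(x,y)$ is smooth in $(\mu,x,y)$ up to the boundary of the parameter set, and in every $C^k$ norm
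$$\Psi_\mu=\Psi^0+O(\delta),\qquad \Psi^0(x,y)=\frac{|u-v|^2}{2(t-s)}.$$
\end{lem}

\begin{proof}
The line $s\mapsto L(0,s)$ is a minimizing geodesic of the metric whose distance function is $\Phi_r$. Let $\ell_0(s)$ be its arc length, and let $\mathbf n(s)$ consist of the first $m-1$ components of its unit covector. By the first variation formula, the first order Taylor polynomial of $\Phi_r(Lx,Ly)$ in $\theta$ is
$$\bigl(\ell_0(t)+\theta v\cdot\mathbf n(t)\bigr)-\bigl(\ell_0(s)+\theta u\cdot\mathbf n(s)\bigr).$$
The remainder is $\theta^2$ times a smooth function of $(\mu,x,y)$. At $b=\omega=0$, $\theta=0$, formula \eqref{Phi} shows that this function equals
$$\frac{|u-v|^2}{2(t-s)}+\frac{r^2s|u|^2}{2(1+r^2s^2)}-\frac{r^2t|v|^2}{2(1+r^2t^2)}.$$
For every $\mu$, subtract the last two terms from the remainder and absorb them into $\ell_\mu$.
\end{proof}

Since $m-1=2\la$, Lemma \ref{resc} and \eqref{Philoss} with $R=\rho/\theta^2\ge1$ give
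\begin{equation}\label{Psiloss}
\|T(\rho\Psi_\mu)\|_{L^{p_*}(V_4)\to L^{p_*}(U_4)}\lesssim_\ep\rho^{-\la}(\rho/\theta^2)^\ep .
\end{equation}

We also need a way to localize in frequency; compare \cite[Section 3]{BS}. For $0<h\le1$ let $G_h=h^{-m}G(\cdot/h)$ be the kernel of $(1-h^2\Delta)^{-m}$ on $\RR^m$. The function $G$ is positive and bounded, it has integral $1$, and $\partial^\alpha G\in L^1$ for $|\alpha|\le m$.

\begin{lem}\label{bessel}
Let $\zeta\in C_c^\infty(\RR^m)$ satisfy $0\le\zeta\le1$ and equal $1$ on the support of $f$. Let $\psi_j$ be finitely many real functions, smooth near the support of $\zeta$, and put $f_j=G_h*(e^{i\psi_j}f)$.
\begin{enumerate}[\rm (i)]
\item We have $T(\phi,a)f=T(\phi,a_j)(e^{-i\psi_j}f_j)$, where
$$a_j=e^{-i(\phi-\psi_j)}(1-h^2\Delta_y)^m\bigl[e^{i(\phi-\psi_j)}a\zeta\bigr].$$
\item Suppose that, for all $j$ and $y$,
$$\sum_k\Bigl|\int G_h(y-w)\zeta(w)e^{i(\psi_j-\psi_k)(w)}\,dw\Bigr|\le C_0 .$$
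Then $\sum_j\|f_j\|_{L^p}^p\le C_0^{p/2}\|f\|_{L^p}^p$ for $2\le p<\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), write $e^{i\psi_j}f=\zeta\,(1-h^2\Delta)^mf_j$ and integrate by parts. For (ii), fix $y$. By Schur's test, the Gram matrix of the functions $e^{i\psi_j}$ in $L^2(G_h(y-w)\zeta(w)\,dw)$ has norm at most $C_0$. Hence $\sum_j|f_j(y)|^2\le C_0\,(G_h*|f|^2)(y)$. Raise this to the power $p/2$ and integrate.
\end{proof}

\subsection{Estimates for the rescaled operators}
The next two lemmas hold uniformly in $\mu$ and $\rho\ge1$.

\begin{lem}\label{linear}
If $q>p_*$, then $\|T(\rho\Psi_\mu)\|_{L^{p_*}(V_1)\to L^q(U_1)}\lesssim\rho^{-m/q}$.
\end{lem}

\begin{proof}
Write $p=p_*$ and $T=T(\rho\Psi_\mu)$. Let $f$ be supported in $V_1$ with $\|f\|_{L^p}=1$. Let $\|\cdot\|_B$ be the norm with unit ball $B$, and put $D(z,z')=\rho\|z-z'\|_B$.

\emph{Step 1: one box.} Let $z\in U_1$, $1\le H\le2\rho$, $l=H/\rho$ and $Q=z+lB\subset U_3$. We claim that
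\begin{equation}\label{onebox}
\|T(\rho\Psi_\mu,a)g\|_{L^p(Q)}^p\lesssim_\ep H^\ep\rho^{-m}\|g\|_{L^p(V_2)}^p
\end{equation}
whenever $g$ is supported in $V_2$ and $a(z+lx,y)$ is bounded in $C^{2m+1}(B\times V_2)$. The point is that the loss depends on $H$ only. Put
$$\phi(x,y)=l^{-1}\bigl(\Psi_\mu(z+lx,y)-\Psi_\mu(z,y)\bigr).$$
This function is smooth in all its parameters, up to $l=0$ and $\theta=0$. For arbitrary $H\ge1$, $0<l\le2$ and $0<\theta\le\delta$, estimate \eqref{Psiloss} with $\rho=H/l$ gives
$$\|T(H\phi)\|_{L^p(V_2)\to L^p(B)}\lesssim_\ep H^{-\la}\bigl(H/(l\theta^2)\bigr)^\ep .$$
Replacing $l$ by $\max\{l,1/H\}$ and $\theta$ by $\max\{\theta,\delta/H\}$ changes $H\phi$ by $O(1)$ in $C^{2m+1}$. By (A), the norm above is therefore $O(H^{4\ep-\la})$ for all values of the parameters. Using (A) again and undoing the dilation, we get \eqref{onebox}.

\emph{Step 2: a sparse family.} Suppose that at most $M$ points $z_j\in U_1$ satisfy $D(z_j,z_k)\ge(MH^m)^2$ for $j\ne k$. Let $Q_j=z_j+(H/\rho)B$. We claim that
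\begin{equation}\label{sparse}
\sum_j\int_{Q_j}|Tf|^p\lesssim_\ep H^\ep\rho^{-m}.
\end{equation}
Apply Lemma \ref{bessel} with $h=1/H$, $\psi_j=\rho\Psi_\mu(z_j,\cdot)$, and a fixed $\zeta$ supported in $V_2$. The amplitude $a_j$ satisfies the hypothesis of \eqref{onebox} on $Q_j$. So it suffices to verify the hypothesis of Lemma \ref{bessel}(ii) with $C_0\lesssim1$.

For distinct $z=(u,s)$ and $z'=(u',s')$, the function
$$\psi=\frac{\Psi_\mu(z,\cdot)-\Psi_\mu(z',\cdot)}{\|z-z'\|_B}$$
is bounded in $C^\infty(V_2)$. For the model phase,
\begin{gather*}
\bigl|\partial_{v_1}^2\bigl(\Psi^0(z,y)-\Psi^0(z',y)\bigr)\bigr|\sim|s-s'|,\\
\nabla_v\bigl(\Psi^0(z,y)-\Psi^0(z',y)\bigr)=\frac{u'-u}{t-s}+O(|s-s'|).
\end{gather*}
Hence $|\nabla_v\psi|+|\partial_{v_1}^2\psi|\gtrsim1$ if $\delta$ is small. By van der Corput's lemma \cite[Chapter VIII, Proposition 5]{St}, each term with $k\ne j$ in Lemma \ref{bessel}(ii) is
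$$\lesssim\bigl(\|G_h\|_{L^\infty}+\|\nabla G_h\|_{L^1}\bigr)D(z_j,z_k)^{-1/2}\lesssim H^mD(z_j,z_k)^{-1/2}\le\frac1M .$$
The diagonal term is at most $1$. This proves \eqref{sparse}.

\emph{Step 3: an arbitrary family.} Let $Z\subset U_1$ have at most $M$ points, where $M\ge2$, and let $Z^*=\{x\in U_1:D(x,Z)\le1\}$. We claim that
\begin{equation}\label{arb}
\int_{Z^*}|Tf|^p\lesssim_\ep M^\ep\rho^{-m}.
\end{equation}
We use Tao's covering argument. Fix an integer $J$, and set $H_0=1$ and $H_k=2(M(3H_{k-1})^m)^2$. Let $n_k(z)$ be the number of $z'\in Z$ with $D(z,z')\le H_k$. Let $Z_k$ be the set of $z\in Z$ for which $k$ is the least positive integer with $n_k(z)\le M^{k/J}$. Then $Z=Z_1\cup\dots\cup Z_J$, and $n_{k-1}\ge M^{(k-1)/J}$ on $Z_k$.

Choose a maximal subset $Z_k'\subset Z_k$ whose mutual distances exceed $2H_{k-1}$. The balls of radius $H_{k-1}$ about its points are disjoint. Hence at most $M^{1/J}$ points of $Z'_k$ lie within $H_k/2$ of any given one. By greedy colouring, $Z_k'$ splits into at most $M^{1/J}$ classes whose mutual distances exceed $H_k/2$.

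Step 2 applies to each class with $H=\min\{3H_{k-1},2\rho\}$, and the resulting boxes, over all $k$, cover $Z^*$. So the integral in \eqref{arb} is $\lesssim_{\ep'}JM^{1/J}H_J^{\ep'}\rho^{-m}$. Since $H_J\le M^{C(J)}$, we obtain \eqref{arb} by taking $J$ large and then $\ep'$ small.

\emph{Step 4: level sets.} On $U_1$ we have $|Tf|\le C$ and $|\nabla Tf|\le C\rho$. For $0<\tau\le C$ let $E_\tau=\{x\in U_1:|Tf(x)|>\tau\}$. Let $Z$ be a maximal subset of $E_\tau$ whose mutual $D$-distances exceed $1$, so that $E_\tau\subset Z^*$. The points of $Z$ have disjoint neighbourhoods in $Z^*$, each of measure $\gtrsim(\tau/\rho)^m$, on which $|Tf|>\tau/2$.

By \eqref{arb} with $\ep=1/2$, we get $\#Z\lesssim\tau^{-2(m+p)}$. Applying \eqref{arb} once more gives $|E_\tau|\lesssim_\ep\tau^{-p-\ep}\rho^{-m}$. Integration in $\tau$ proves the lemma.
\end{proof}

Let $\Omega(x,y)=(v-u)/(t-s)$ be the slope of the line through $x$ and $y$. From now on, slopes and elements of $\ZZ^{m-1}$ are measured in the maximum norm.

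\begin{lem}\label{bilinear}
Let $a_1,a_2$ be bounded in $C^{2m+1}(U_1\times V_1)$. Suppose that $|\Omega(x,y_1)-\Omega(x,y_2)|\ge1$ whenever $a_1(x,y_1)a_2(x,y_2)\ne0$. If $q>2+\frac4m$ and $f_1,f_2$ are supported in $V_1$, then
$$\bigl\|T(\rho\Psi_\mu,a_1)f_1\;T(\rho\Psi_\mu,a_2)f_2\bigr\|_{L^{q/2}(U_1)}\lesssim\rho^{-2m/q}\|f_1\|_{L^2}\|f_2\|_{L^2}.$$
\end{lem}

\begin{proof}
Split $U_1$ and $V_1$ into boundedly many small boxes. A triple of boxes for $(x,y_1,y_2)$ contributes only if the two slopes differ by at least $1/2$ on a fixed neighbourhood of it. On such a triple, remove $a_1$ and $a_2$ by (A), and freeze $t_1$ and $t_2$ by Minkowski's inequality. It remains to apply Lemma \ref{LeeBS} to $\phi_i(x,v)=\Psi_\mu(x,(v,t_i))$.

For $\Psi^0$ we have
$$M_i=-(t_i-s)^{-1}I,\qquad \nabla_u\phi_i=-\Omega(x,y_i),\qquad P_i(x,\cdot)=\tfrac12|\cdot|^2 .$$
So the inner product in Lemma \ref{LeeBS} equals $\langle D,D\rangle\ge1/4$. By Lemma \ref{resc}, the hypotheses hold uniformly for $\Psi_\mu$ if $\delta$ is small.
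\end{proof}

\subsection{The sharp estimate}
We can now prove the main result of this section.

\begin{thm}\label{osc}
Let $a$ be a cutoff at scale $r$ supported in $[0,3\pi/4]$, and let $\nu r\ge1$. If $1\le p<q\le\infty$ and $q\ge(1+\frac1\la)p'$, then
$$\|\KK_{\nu,a}f\|_q\lesssim r^{m/p'}\nu^{-m/q}\|f\|_p .$$
\end{thm}

\begin{proof}
The hypotheses force $q>p_*$. Put $\theta_0=\delta/(N+3)$,
$$U^*=-5e_m+[-\theta_0,\theta_0]^m,\qquad V^*=5e_m+[-\theta_0,\theta_0]^m,$$
and $S=T(R\Phi_r)$. The main task is to show that, uniformly for $0<r\le1$ and $R>0$,
\begin{equation}\label{local}
\|S\|_{L^p(V^*)\to L^q(U^*)}\lesssim R^{-m/q}.
\end{equation}
We may assume $R\theta_0^2\ge1$. Let $\theta_j=2^{-j}\theta_0$, and let $J_R$ be the largest $j$ with $R\theta_j^2\ge1$. In Steps 1--3, $f$ is supported in $V^*$.

\emph{Step 1: a pointwise inequality.} Let $\chi$ be the $N$-fold convolution of the indicator function of $[0,1]^{m-1}$. It is of class $C^{4m+1}$, it is supported in $[0,N]^{m-1}$, and its integer translates sum to $1$. Moreover,
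\begin{equation}\label{refine}
\chi(\omega)=\sum_{l\in\{0,\dots,N\}^{m-1}}\beta_l\,\chi(2\omega-l),\qquad\beta_l=\prod_{i}2^{1-N}\binom N{l_i},
\end{equation}
and the $\beta_l$ sum to $1$ over each residue class modulo $2\ZZ^{m-1}$. For $k\in\ZZ^{m-1}$ let $S_{j,k}=T(R\Phi_r,\chi(\Omega/\theta_j-k))$, and define
$$\mathcal N_jf=\max_k|S_{j,k}f|,\qquad \mathcal B_jf=\max_{N<|k-k'|\le5N}|S_{j,k}f\,S_{j,k'}f|^{1/2}.$$
We claim that on $U^*$, with a constant independent of $J\ge0$,
\begin{equation}\label{point}
|Sf|\lesssim\mathcal N_Jf+\sum_{0\le j<J}\mathcal B_jf .
\end{equation}

Fix $x\in U^*$. Say that a \emph{sum of level $j$} is an expression $\sum_{k\in I}c_kS_{j,k}f(x)$ with $0\le c_k\le1$ and $\operatorname{diam}I\le5N$. Since $|\Omega|<\theta_0$ on $U^*\times V^*$, the number $Sf(x)$ is a sum of level $0$, with $I=\{-N,\dots,0\}^{m-1}$.

Given a sum of level $j$, choose $k^*\in I$ maximizing $|S_{j,k}f(x)|$, and discard the terms with $|k-k^*|>N$. There are $O(1)$ such terms, and each has modulus at most $\mathcal B_jf(x)$. The remaining indices form a set of diameter at most $2N$. By \eqref{refine}, the remaining terms therefore form a sum of level $j+1$. After $J$ steps we arrive at \eqref{point}.

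\emph{Step 2: estimates at one scale.} Let
$$\alpha(p,q)=\frac{m-1}{p'}-\frac{m+1}q,$$
which vanishes exactly when $q=(1+\frac1\la)p'$. Fix $p_*<q_0<\infty$ and $2+\frac4m<q_1<2+\frac2\la$. Then $\alpha_0=\alpha(p_*,q_0)$ and $\alpha_1=-\alpha(2,q_1)$ are positive. We claim that for $0\le j\le J_R$,
\begin{align}
\|\mathcal N_jf\|_{L^{q_0}(U^*)}&\lesssim R^{-m/q_0}\theta_j^{\alpha_0}\|f\|_{L^{p_*}},\label{narrow}\\
\|\mathcal B_jf\|_{L^{q_1}(U^*)}&\lesssim R^{-m/q_1}\theta_j^{-\alpha_1}\|f\|_{L^2},\label{broad}
\end{align}
and that $\mathcal N_{J_R}f$ also satisfies \eqref{broad} with $j=J_R$.

Write $\theta=\theta_j$, $\rho=R\theta^2\ge1$ and $h=1/(R\theta)=\theta/\rho$. Only indices with $|\theta k|\le\delta$ matter. For such $k$, and for $b\in\theta\ZZ^{m-1}$ with $|b|\le\delta$, let $L=L_{b,k}$ be the map belonging to $\mu=(r,b,\theta k,\theta)$. Let $U^\circ=-5e_m+[-1,1]^m$. For each $k$, the tubes $L_{b,k}(U^\circ)$ cover $U^*$.

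Apply Lemma \ref{bessel} with $\psi_b=R\Phi_r(x_b,\cdot)$, where $x_b=(b,-5)$, and with a fixed $\zeta$ supported in $V_1$. The gradient $\nabla_y\Phi_r(x_b,y)$ is the unit covector at $y$ of the line from $x_b$ to $y$. Hence $|\nabla(\psi_b-\psi_{b'})|\gtrsim R|b-b'|$ on $V_1$, while all derivatives of $\psi_b-\psi_{b'}$ are $O(R|b-b'|)$. Integrating by parts $m$ times, we bound the off-diagonal terms in Lemma \ref{bessel}(ii) by
$$C(Rh|b-b'|)^{-m}=C(|b-b'|/\theta)^{-m}.$$
This is summable over $b'\in\theta\ZZ^{m-1}\setminus\{b\}$. For fixed $b$, the sets $L_{b,k}(V_1)$ have bounded overlap. Therefore
\begin{equation}\label{ortho}
\sum_{b,k}\|f_b\|_{L^{p}(L_{b,k}V_1)}^{p}\lesssim\|f\|_{L^{p}}^{p},\qquad p\in\{2,p_*\}.
\end{equation}

Next we rescale the identity of Lemma \ref{bessel}(i) by $L$. We have $\Omega(Lx,Ly)=\theta k+\theta\Omega(x,y)$. By Lemma \ref{resc},
$$R\Phi_r(Lx,Ly)-\psi_b(Ly)=\rho\bigl(\Psi_\mu(x,y)-\Psi_\mu(-5e_m,y)\bigr)+(\text{a function of }x).$$
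In the new variables, the derivatives $h\nabla_v$ and $h\partial_t$ become $\rho^{-1}\nabla_v$ and $\rho^{-1}(\theta\partial_t-\theta k\cdot\nabla_v)$. It follows that, for $|k'-k|\le5N$ and $x\in U^\circ$,
$$|S_{j,k'}f(Lx)|=\theta^{m-1}|T(\rho\Psi_\mu,a_{k'})g(x)|,\qquad|g|=|f_b\circ L|\,\mathbf 1_{V_1}.$$
Here $a_{k'}$ is bounded in $C^{2m+1}(U_1\times V_1)$ and is supported where $\Omega\in k'-k+[0,N]^{m-1}$. Only $y\in V_1$ contribute, because $|\Omega|\le6N$ and $|t-5|\le1$ imply $|v_i|\le1+72N$ for all $i$.

An $L^p\to L^q$ bound $C\rho^{-m/q}$ in the new variables becomes, in the old ones, the bound
$$C\theta^{(m-1)(\frac1{p'}+\frac1q)}\rho^{-m/q}=CR^{-m/q}\theta^{\alpha(p,q)}$$
from $L^p(L_{b,k}V_1)$ to $L^q(L_{b,k}U^\circ)$, applied to $f_b$. For \eqref{narrow} we use Lemma \ref{linear} and (A). For \eqref{broad} we use Lemma \ref{bilinear}, which applies to $a_k$ and $a_{k'}$ because $|k-k'|\ge N+1$. For the assertion on $\mathcal N_{J_R}$ we use the trivial bound, since then $\rho<4$. In each case we take $q$-th powers, sum over $b$, $k$ and the $O(1)$ relevant $k'$, and use \eqref{ortho} together with $q\ge p$. This proves the claims.

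\emph{Step 3: summation.} We use Bourgain's summation device; see \cite[Section 3]{KL}. For every real $\theta>0$ we have $|Sf|\le F_0+F_1$ on $U^*$, where
$$\|F_0\|_{L^{q_0}}\lesssim R^{-m/q_0}\theta^{\alpha_0}\|f\|_{L^{p_*}},\qquad\|F_1\|_{L^{q_1}}\lesssim R^{-m/q_1}\theta^{-\alpha_1}\|f\|_{L^2}.$$
If $\theta\ge\theta_{J_R}$, this is \eqref{point} with the least $J$ such that $\theta_J\le\theta$. Otherwise take $J=J_R$ and $F_0=0$. Consequently, if $|f|\le\mathbf 1_E$ and $\tau>0$, then
$$R^m|\{x\in U^*:|Sf|>\tau\}|\lesssim\Bigl(\frac{\theta^{\alpha_0}|E|^{1/p_*}}{\tau}\Bigr)^{q_0}+\Bigl(\frac{\theta^{-\alpha_1}|E|^{1/2}}{\tau}\Bigr)^{q_1}.$$
Choose $\theta$ so that the two terms are equal. Their common value is $(|E|^{1/\bar p}/\tau)^{\bar q}$, where
$$\Bigl(\frac1{\bar p},\frac1{\bar q}\Bigr)=\frac{\alpha_1}{\alpha_0+\alpha_1}\Bigl(\frac1{p_*},\frac1{q_0}\Bigr)+\frac{\alpha_0}{\alpha_0+\alpha_1}\Bigl(\frac12,\frac1{q_1}\Bigr).$$
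We have $\alpha(\bar p,\bar q)=0$, and $(\bar p,\bar q)\to(p_*,p_*)$ as $q_0\to p_*$.

Thus $S$ is of restricted weak type $(\bar p,\bar q)$, uniformly in $r$ and $R$, when $U^*$ carries the measure $R^m\,dx$. It is trivially of type $(1,\infty)$. The Marcinkiewicz theorem gives \eqref{local} for all $1\le p<p_*$ and $q=(1+\frac1\la)p'$; the strong type holds because $p<q$. For fixed $q$, larger values of $p$ follow from H\"older's inequality on $V^*$.

\emph{Step 4: return to the sphere.} Partition $\sph$ into cells of diameter at most $c_1r$, each containing a cap of comparable radius. Suppose that the kernel of $\KK_{\nu,a}$ is nonzero at a point $(\xi,\eta)$ of a product of two cells. Define $r'$ by $2\arctan(5r')=\dist(\xi,\eta)$. Then $r'\sim r$ and $r'\le1$.

After a rotation, $\xi=\Gamma(-5r'e_m)$ and $\eta=\Gamma(5r'e_m)$. If $c_1$ is small, the two cells lie in $\Gamma(r'U^*)$ and $\Gamma(r'V^*)$. By (A) and \eqref{local} with $R=\nu r'$, this piece of the operator has norm
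$$\lesssim r^{m(\frac1{p'}+\frac1q)}(\nu r)^{-m/q}=r^{m/p'}\nu^{-m/q}.$$
Each cell interacts with $O(1)$ cells and $p\le q$, so the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{main}}

Since $\HH_n^d$ is finite dimensional, we may assume that $n$ is large. The lower bounds come from the following known estimates.

\begin{lem}[{\cite{So}, \cite[p.~391]{Sz}; see \cite[Section 3]{DFT}}]
The functions $f_n$ and $g_n$ belong to $\HH_n^d$. For $0<p\le\infty$,
$$\|f_n\|_p\sim n^{-\la/p},\qquad
\|g_n\|_p\sim\begin{cases}n^{-\la},&p<p_*,\\ n^{-\la}(\log n)^{1/p},&p=p_*,\\ n^{-m/p},&p>p_*.\end{cases}$$
\end{lem}

Indeed, $f_n$ gives the lower bound in (i), and $g_n$ gives those in (ii)--(iv). For the upper bounds we use a reproducing operator at each spatial scale.

\begin{lem}\label{reproduce}
There is a constant $C_1$ such that for $C_1/n\le r\le1$ there is a linear operator $T_{n,r}$ with the following properties. First, $T_{n,r}Y=Y$ for $Y\in\HH_n^d$. Second, whenever $1\le p<q\le\infty$ and $q\ge(1+\frac1\la)p'$,
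$$\|T_{n,r}f\|_q\lesssim n^{\la-\frac mq}\,r^{\la-\frac mp}\|f\|_p .$$
\end{lem}

\begin{proof}
Let $\nu=n+\la$ and $a(\tau)=\beta(\tau/r)$, where $\beta\ge0$ is a fixed nonzero smooth function supported in $[\frac12,1]$. By the Funk--Hecke formula, $\KK_{\nu,a}$ acts on $\HH_n^d$ as multiplication by
$$\kappa=|\mathbb S^{m-1}|\int e^{i\nu\tau}a(\tau)R_n(\cos\tau)\sin^{m-1}\tau\,d\tau .$$
By \cite[Theorem 8.21.13]{Sz}, for $1/n\le\tau\le\pi/2$,
$$R_n(\cos\tau)=\gamma_n(n\sin\tau)^{-\la}\Bigl(\cos\bigl(\nu\tau-\tfrac{\la\pi}2\bigr)+O\bigl((n\tau)^{-1}\bigr)\Bigr),\qquad\gamma_n\sim1.$$
Write the cosine as a sum of two exponentials, and integrate the oscillating term by parts. This gives
$$|\kappa|\sim n^{-\la}\Bigl|\frac12\int a(\tau)\sin^\la\tau\,d\tau+O(r^\la/n)\Bigr|\sim n^{-\la}r^{\la+1},$$
provided $nr\ge C_1$ with $C_1$ large. Put $T_{n,r}=\kappa^{-1}\KK_{\nu,a}$ and apply Theorem \ref{osc}.
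\end{proof}

Now let $Y\in\HH_n^d$. We distinguish five cases.

\smallskip
\emph{Case 1: $1\le p<p_*$ and $q\ge(1+\frac1\la)p'$.} Here $q>p_*>p$, so Lemma \ref{reproduce} with $r=1$ gives $\|Y\|_q\lesssim n^{\la-m/q}\|Y\|_p$.

\smallskip
\emph{Case 2: $1\le p<p_*$ and $p<q\le\tilde q:=(1+\frac1\la)p'$.} Since $\la-m/\tilde q=\la(1/p-1/\tilde q)$, Case 1 gives the bound in (i) for $q=\tilde q$. Write $1/q=(1-\vartheta)/p+\vartheta/\tilde q$. Then
$$\|Y\|_q\le\|Y\|_p^{1-\vartheta}\|Y\|_{\tilde q}^\vartheta\lesssim n^{\la(\frac1p-\frac1q)}\|Y\|_p .$$

\smallskip
\emph{Case 3: $0<p<1$.} We argue as in \cite{DFT}. By Case 1,
$$\|Y\|_\infty\lesssim n^\la\|Y\|_1\le n^\la\|Y\|_p^p\|Y\|_\infty^{1-p}.$$
Hence $\|Y\|_\infty\lesssim n^{\la/p}\|Y\|_p$. Now use $\|Y\|_q\le\|Y\|_p^{p/q}\|Y\|_\infty^{1-p/q}$.

\smallskip
\emph{Case 4: $p>p_*$.} Lemma \ref{reproduce} with $r=C_1/n$ gives the bound in (iv).

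\smallskip
\emph{Case 5: $p=p_*$.} Since $q>p_*=(1+\frac1\la)p_*'$, we can choose $1<p_0<p_*<p_1<q$ with $q\ge(1+\frac1\la)p_0'$. Let $J\sim\log n$ be the largest integer with $2^{-J}\ge C_1/n$, and normalize $Y$ so that $\|Y\|_{p_*}^{p_*}=J$. For $1\le j\le J$ put $\tau_j=2^{j\la}$ and
$$A_j=\tau_j^{p_*-p_0}\int_{|Y|>\tau_j}|Y|^{p_0}\,d\sigma,\qquad B_j=\tau_j^{p_*-p_1}\int_{|Y|\le\tau_j}|Y|^{p_1}\,d\sigma .$$
Summing geometric series under the integral sign, we get
$$\sum_{j=1}^J(A_j+B_j)\lesssim\|Y\|_{p_*}^{p_*}=J.$$
So $A_j+B_j\lesssim1$ for some $j$. For this $j$ take $r=2^{-j}$, and note that $r^{\la-m/p_i}=\tau_j^{(p_*-p_i)/p_i}$. Write
$$Y=T_{n,r}(Y\mathbf 1_{|Y|>\tau_j})+T_{n,r}(Y\mathbf 1_{|Y|\le\tau_j}).$$
Apply Lemma \ref{reproduce} with the exponent $p_0$ to the first term and with $p_1$ to the second. Then
$$\|Y\|_q\lesssim n^{\la-\frac mq}\bigl(A_j^{1/p_0}+B_j^{1/p_1}\bigr)\lesssim n^{\la-\frac mq}=n^{\la-\frac mq}J^{-1/p_*}\|Y\|_{p_*}.$$
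This is the bound in (iii), and the proof is complete. \hfill$\Box$

\section{Applications: projections and Fourier restriction}

\subsection{The spherical harmonic projection}
The two triangles excluded in \cite[Theorem 1.2]{KL} lie in the ranges $2\le p\le q$ and $p\le q\le2$, which are dual to each other. The next theorem covers them apart from the diagonal $p=q$.

\begin{thm}
If $d\ge3$ and $2\le p<q\le\infty$, then
$$\|\proj_n\|_{L^p(\sph)\to L^q(\sph)}\sim n^{\max\{\la(\frac1p-\frac1q),\ \la-\frac mq\}}.$$
\end{thm}

\begin{proof}
The lower bound is \cite[Theorem 1.1]{KL}. For the upper bound, suppose first that $q\ge(1+\frac1\la)p'$. By a smooth partition of unity and the parity of $R_n$, it suffices to treat the kernel $c_nR_n(\cos\tau)$, $\tau=\dist(\xi,\eta)$, cut off to $\tau\le3\pi/4$.

With $\nu=n+\la$, the Dirichlet--Mehler formula can be written as
$$R_n(\cos\tau)=\int_{-1}^1e^{i\nu\tau z}(1-z^2)^{\la-1}b(\tau,z)\,dz,$$
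where $b$ is smooth on $[0,3\pi/4]\times[-1,1]$ and independent of $n$. Separating the two endpoints gives, for $\tau\ge1/n$,
$$R_n(\cos\tau)=\sum_\pm e^{\pm i\nu\tau}b_\pm(\tau),\qquad|b_\pm^{(k)}(\tau)|\lesssim_k(n\tau)^{-\la}\tau^{-k}.$$
By Theorem \ref{osc} and complex conjugation, the dyadic piece $\tau\sim r$ of the operator has norm $\lesssim n^{\la-m/q}r^{m/p'-\la}$. These bounds can be summed because $m/p'\ge m/2>\la$. By Young's inequality, the piece $\tau\lesssim1/n$ has norm $\lesssim n^{m/p-1-m/q}\le n^{\la-m/q}$. This settles the first case.

If $q<(1+\frac1\la)p'$, then $(1/p,1/q)$ lies on a segment joining $(\frac12,\frac12)$ to a point $(1/p_1,1/q_1)$ with $2\le p_1<q_1=(1+\frac1\la)p_1'$. At the latter point the first case gives the exponent $\la(1/p_1-1/q_1)$. The Riesz--Thorin theorem completes the proof.
\end{proof}

\subsection{The restriction conjecture}
In \cite{DFT} the reverse H\"older inequality was used to obtain restriction estimates for a special class of functions. In its full range, it implies the whole conjecture one dimension lower. We claim no novelty for the restriction estimate itself (see \cite{Wa,Ch}). The point is the implication, whose proof does not use Section 2.

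\begin{prop}\label{conv}
Let $1\le p<p_*$ and $1\le q<\infty$, and suppose that $\Lambda_n(p,q)\lesssim n^{\la-m/q}$. Then
$$\|\widehat{F\,d\sigma}\|_{L^q(\RR^m)}\lesssim\|F\|_{L^p(\mathbb S^{m-1})}\qquad\text{for all }F\in L^p(\mathbb S^{m-1}).$$
\end{prop}

\begin{proof}
By density we may assume that $F=\sum_kF_k$ is a finite sum of spherical harmonics $F_k$ of degree $k$ on $\mathbb S^{m-1}$. Let $\alpha=\la-\frac12$. For large $n$, define $Y_n\in\HH_n^d$ by
$$Y_n(\omega\sin\tau,\cos\tau)=n^{-\alpha}\sum_ki^kF_k(\omega)\bigl(\tfrac12\sin\tau\bigr)^kP_{n-k}^{(\alpha+k,\alpha+k)}(\cos\tau).$$
By the Mehler--Heine formula \cite[Theorem 8.1.1]{Sz}, the value of $Y_n$ at $\tau=z/n$ tends to
$$(z/2)^{-\alpha}\sum_ki^kJ_{\alpha+k}(z)F_k(\omega)=c_m\widehat{F\,d\sigma}(-z\omega),\qquad c_m\ne0.$$
Hence Fatou's lemma gives $\|\widehat{F\,d\sigma}\|_{L^q}\lesssim\liminf n^{m/q}\|Y_n\|_q$.

On the other hand, for every real $\varphi$,
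$$\sum_ki^kF_k(\omega)\cos(\varphi-k\pi/2)=\tfrac12\bigl(e^{i\varphi}F(\omega)+e^{-i\varphi}F(-\omega)\bigr).$$
We use this with \cite[Theorem 8.21.13]{Sz} when $n\sin\tau\ge1$, and we use $|Y_n|\le C_F$ otherwise. The result is
$$n^\la|Y_n|\lesssim(\sin\tau)^{-\la}\Bigl(|F(\omega)|+|F(-\omega)|+C_F\min\{1,(n\sin\tau)^{-1}\}\Bigr).$$
Since $\la p<m$, dominated convergence gives $\limsup n^\la\|Y_n\|_p\lesssim\|F\|_{L^p}$. The hypothesis now yields the conclusion.
\end{proof}

\end{document}
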